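# Filter-dependent uniform boundedness and the geometry of Fréchet spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Bondt and Vernaeve proved that the uniform $\mathcal F$-boundedness principle holds for an infinite-dimensional Banach space exactly when $\mathcal F$ is a rapid$^+$ P$^+$-filter, and asked for which Fréchet spaces rapidity remains necessary. We show that these are precisely the non-Schwartz spaces. At the other extreme, $\mathbb R^{\mathbb N}$ is the only infinite-dimensional Fréchet space for which every P$^+$-filter works. In between, the principle for a summable filter characterises nuclearity. We also obtain exact criteria in terms of metric entropy and of Köthe matrices, and we show that nuclear spaces alone give rise to continuum many different classes of filters.

## 1 Introduction

This paper belongs to the programme of replacing the cofinite filter in a theorem of analysis by an arbitrary filter, and asking which filters keep the theorem true. For the uniform boundedness principle, the answer turns out to detect the main structural classes of Fréchet spaces.

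Connor, Ganichev and Kadets [4] showed that statistical convergence of functionals on an infinite-dimensional Banach space does not force a bounded subsequence. Other filters, and the connection with coverings by planks, were considered in [8] and [9].

De Bondt and Vernaeve [5] settled the Banach case: the filters that work are the rapid$^+$ P$^+$-filters. They extended this to Fréchet spaces with an infinite-dimensional Banach quotient, and showed that P$^+$ alone suffices for $\mathbb R^{\mathbb N}$. Their Questions 1 and 2 ask about Fréchet–Schwartz spaces and, more generally, about spaces without such a quotient. In particular, they ask where rapidity is fully necessary.

Bonet, Lindström and Valdivia [2] characterised Fréchet–Schwartz spaces by a theorem of Josefson–Nissenzweig type. Our Section 4.1 can be viewed as a finite, quantitative counterpart of that theorem, although we do not use it.

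### 1.1 Terminology and notation

Filters are free and live on countably infinite sets, which we identify with $\mathbb N$. A set is *stationary* if it meets every member of $\mathcal F$. We write $B\subseteq^*A$ if $B\setminus A$ is finite. Following [5], the filter $\mathcal F$ is

- a *P$^+$-filter* if for every decreasing sequence of stationary sets $A_k$ there is a stationary $B$ with $B\subseteq^*A_k$ for all $k$;
- a *weak P$^+$-filter* if for every decreasing sequence of sets $A_k\in\mathcal F$, every stationary set contains such a $B$;
- *rapid$^+$* if every stationary set has stationary subsets whose increasing enumeration dominates any prescribed function.

Let $T_i:X\to Y$ be continuous linear maps into a locally convex space, and let $q$ range over the continuous seminorms of $Y$. The sequence $(T_i)$ is *pointwise $\mathcal F$-bounded* if for all $x$ and $q$ there is $C$ with $\{i:q(T_ix)\le C\}\in\mathcal F$.

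The principle $UBP_{\mathcal F}(X)$ says that, for every such sequence and every $q$, some $0$-neighbourhood $U$ satisfies $\{i:\sup_Uq\circ T_i\le1\}\in\mathcal F$. The weaker principle $UBP^{\rm stat}_{\mathcal F}(X)$ asks only that, for every stationary $I$, some $U$ makes $\{i\in I:\sup_Uq\circ T_i\le1\}$ stationary.

Throughout, $X$ is an infinite-dimensional real Fréchet space with a fundamental sequence of seminorms satisfying $2p_k\le p_{k+1}$. For $\varphi\in X'$ put
$$U_k=\{p_k\le1\},\qquad \|\varphi\|_k=\sup_{U_k}|\varphi|\in[0,\infty],\qquad X'_k=\{\varphi:\|\varphi\|_k<\infty\}.$$
Thus $\|\varphi\|_{k+1}\le\frac12\|\varphi\|_k$, and the unit ball of $X'_k$ is the polar $U_k^\circ$.

Let $(\varphi_i)$ be a family in $X'$, with repetitions allowed.

- It is *$l$-large* if $\|\varphi_i\|_l\ge1$ for all $i$.
- If infinite, it is *escaping* if $\|\varphi_i\|_k\to\infty$ for each $k$. Equivalently, $\|\varphi_i\|_{\kappa(i)}\ge1$ for almost all $i$, for some $\kappa(i)\to\infty$.
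- A vector $x$ *hits* the indices in $H(x)=\{i:|\varphi_i(x)|>1\}$.

We use four results of [5], numbered as in its arXiv version.

- **(A)** (Theorem 3.1.) Rapid$^+$ P$^+$-filters satisfy $UBP_{\mathcal F}(X)$. Rapid$^+$ weak P$^+$-filters satisfy $UBP^{\rm stat}_{\mathcal F}(X)$.
- **(B)** (Lemmas 4.1 and 4.3.) $UBP_{\mathcal F}(X)$ implies P$^+$, and $UBP^{\rm stat}_{\mathcal F}(X)$ implies weak P$^+$.
- **(C)** (Lemma 2.3.) $\mathcal F$ is not rapid$^+$ if and only if some stationary set has a partition into finite sets $I_0<I_1<\cdots$ such that each of its subsets with at most $n$ points in every $I_n$ is non-stationary.
- **(D)** (Corollary 5.2.) Every P$^+$-filter satisfies $UBP_{\mathcal F}(\mathbb R^{\mathbb N})$.

Standard facts on Schwartz and nuclear spaces can be found in [11] and [12].

### 1.2 Aims

We answer the following questions.

1. For which spaces is rapidity necessary? Exactly for the non-Schwartz spaces (Theorem 5.1).
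2. For which spaces do the summable and density filters work? Exactly for the nuclear spaces (Theorem 5.2).
3. For which spaces is rapidity entirely superfluous? Only for $\mathbb R^{\mathbb N}$ (Theorem 5.3).
4. What replaces rapidity in a Schwartz space? Lemma 2.3 gives a general criterion. Theorems 5.5 and 5.6 make it explicit for two classes of filters.
5. Is there a countable list of possible classes of filters? No, even for nuclear spaces (Theorem 5.7).

## 2 Combinatorics of filters and functionals

**Definition 2.1.** The filter $\mathcal F$ is *$X$-rapid$^+$* if, for every stationary $I$ and every escaping family $(\varphi_i)_{i\in I}$, some $x\in X$ hits a stationary set.

**Remark 2.2.** To refute this property it suffices to consider $x\in U_k$, for one fixed $k$. Indeed, with $\kappa$ as above, the family $\psi_i=2^{-\kappa(i)/2}\varphi_i$ is still escaping. For $y\in X$ and $\varepsilon>0$, choose $c>0$ with $cy\in U_k$. Then $\{i:|\psi_i(y)|>\varepsilon\}\subseteq^*H(cy)$, where $H$ refers to $(\varphi_i)$.

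**Lemma 2.3.** *$UBP_{\mathcal F}(X)$ holds if and only if $\mathcal F$ is an $X$-rapid$^+$ P$^+$-filter. Likewise, $UBP^{\rm stat}_{\mathcal F}(X)$ holds if and only if $\mathcal F$ is an $X$-rapid$^+$ weak P$^+$-filter.*

*Proof.* The P-properties are necessary by (B). A family refuting Definition 2.1, extended by zero, is pointwise $\mathcal F$-bounded. It is not equicontinuous on any infinite subset of $I$, so it refutes both principles.

Conversely, let $(T_i)$ and $q$ refute one of the principles, and put $A_k=\{i:\sup_{U_k}q\circ T_i>1\}$. In the first case every $A_k$ is stationary. In the second there is a stationary $I$ with $A_k\cup I^c\in\mathcal F$ for all $k$. The respective P-property gives a stationary $B$ with $B\subseteq^*A_k$ for all $k$.

After deleting finitely many points of $B$, choose $\kappa(i)\to\infty$ with $i\in A_{\kappa(i)}$ for $i\in B$. By Hahn–Banach there are $\varphi_i\in X'$ with $|\varphi_i|\le q\circ T_i$ and $\|\varphi_i\|_{\kappa(i)}\ge1$. The family $(2^{-\kappa(i)/2}\varphi_i)_{i\in B}$ is escaping. If $\mathcal F$ were $X$-rapid$^+$, some $x$ would satisfy $q(T_ix)>2^{\kappa(i)/2}$ on a stationary set, contrary to pointwise $\mathcal F$-boundedness. ∎

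Take infinitely many disjoint finite sets $I_n$ carrying finite submeasures $\nu_n$, with $\sup_n\nu_n(I_n)=\infty$. The associated *block filter* on $\bigcup I_n$ has as its stationary sets those $A$ with $\sup_n\nu_n(A\cap I_n)=\infty$.

A block filter is $F_\sigma$. It is also P$^+$: given decreasing stationary sets $A_k$, choose $n_0<n_1<\cdots$ with $\nu_{n_k}(A_k\cap I_{n_k})\ge k$ and take $B=\bigcup_k(A_k\cap I_{n_k})$.

**Lemma 2.4.** *A block filter is $X$-rapid$^+$ if and only if the following holds.*

$(*)$ *For all $k,m$ there is $l$ such that, whenever $n\ge l$, $E\subseteq I_n$, $\nu_n(E)\ge l$ and $(\varphi_i)_{i\in E}$ is $l$-large, some $x\in U_k$ satisfies $\nu_n(H(x))>m$.*

*Proof.* If $(*)$ fails for $k,m$, choose counterexamples in distinct blocks with $l\to\infty$. Together they form an escaping family on a stationary set, and no $x\in U_k$ hits a stationary set. Apply Remark 2.2.

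Conversely, suppose that $(*)$ holds and that $(\varphi_i)_{i\in I}$ refutes Definition 2.1. The closed sets
$$C_m=\{x:\nu_n(H(x)\cap I_n)\le m\text{ for all }n\}$$
cover $X$. By Baire's theorem, $x_0+U_k\subseteq C_m$ for some $x_0,k,m$. Since $H(y)\subseteq H(x_0+y)\cup H(x_0-y)$, we get $U_k\subseteq C_{2m}$.

Take $l$ from $(*)$ for $k$ and $2m$. The family on $I\cap I_n$ is $l$-large for almost all $n$, and $\nu_n(I\cap I_n)\ge l$ for infinitely many $n$. This contradicts $U_k\subseteq C_{2m}$. ∎

We shall compare two numerical invariants of $X$. Let $k\le l$ and $n\ge1$.

- The *plank number* $\pi_{k,l}(n)$ is the least $N\ge n$ such that, for every $l$-large family of $N$ functionals, some $x\in U_k$ hits at least $n$ indices. It is $\infty$ if there is no such $N$.
- The *entropy number* $e_{k,l}(n)$ is the supremum of the sizes of finite subsets of $U_k^\circ$ with mutual $\|\cdot\|_l$-distances at least $1/n$.

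Both are non-decreasing in $n$. By Schauder's theorem on compact adjoints, $X$ is Schwartz if and only if for every $k$ some $e_{k,l}$ is finite-valued.

**Example 2.5.** A *growth function* is a non-decreasing function $h$ on the positive integers with $h(n)\ge2n^2$. Write $h^s$ for its $s$-th iterate.

Take consecutive intervals $I_n$ of length $h^n(n)$, for $n\ge1$. For non-empty $E\subseteq I_n$, let $\nu_n(E)$ be the least $s\ge1$ with $|E|\le h^s(n)$. This defines a block filter $\mathcal F_h$. By (C), no filter containing $\mathcal F_h$ is rapid$^+$.

**Lemma 2.6.** *$\mathcal F_h$ is $X$-rapid$^+$ if and only if for every $k$ there are $l,s$ with $\pi_{k,l}\le h^s$.*

*Proof.* Suppose $\pi_{k,l}\le h^s$. If $\nu_n(E)\ge s+m+2$, then $|E|\ge\pi_{k,l}(h^{m+1}(n))$. So for every $l$-large family on $E$, some $x\in U_k$ hits more than $h^m(n)$ indices. This gives $(*)$.

Conversely, take $l\ge\max(k,1)$ from $(*)$ with $m=1$. Applying $(*)$ to sets of size $h^l(n)$ gives $\pi_{k,l}(n)\le h^l(n)$ for $n\ge l$. Since $h^l(1)\ge l$, it follows that $\pi_{k,l}\le h^{2l}$ everywhere. ∎

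**Example 2.7.** For $t<N$, let $\Omega(N,t)$ consist of the subsets of $\{1,\dots,N\}$ of size at most $t$. For $E\subseteq\Omega(N,t)$, let $\tau(E)$ be the least size of a set $T\subseteq\{1,\dots,N\}$ contained in no member of $E$. This is a submeasure, and $\tau(\Omega(N,t))=t+1$.

Disjoint copies of $(\Omega(2n,n),\tau)$ define a block filter $\mathcal M$. It is a version of Mazur's example [10].

**Definition 2.8.** A filter is *of matrix type* if every stationary set contains disjoint finite sets $E_n$, with probability measures $\mu_n$, such that every $A$ with $\limsup_n\mu_n(A\cap E_n)=1$ is stationary.

This is a convenient form of non-pathology; compare [6] and [7]. Let $\nu$ be a lower semicontinuous submeasure, finite on finite sets, which is the supremum of the measures it dominates. The filters dual to
$$\{A:\nu(A)<\infty\}\qquad\text{and}\qquad\{A:\nu(A\setminus[0,n])\to0\}$$
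are of matrix type. Indeed, a stationary set contains successive finite sets $E_n$ carrying measures $\le\nu$ of mass at least $n$, respectively at least a fixed $\varepsilon>0$, and we normalise these measures.

In particular, the following filters are of matrix type.

- The density filter $\mathcal F_d$, dual to the sets of density zero. It is weak P$^+$.
- The summable filters $\mathcal F_f$, dual to $\{A:\sum_Af<\infty\}$, where $f>0$, $f\to0$ and $\sum f=\infty$. They are P$^+$.

None of these is rapid$^+$ [5, Examples 2.1 and 2.2].

**Lemma 2.9.** *Let $\mathcal F$ be of matrix type, $I$ stationary and $(\varphi_i)_{i\in I}$ a family in $X'$. If a random vector $G$ in $X$ satisfies $\mathbb P(|\varphi_i(G)|\le1)\to0$ along $I$, then some value of $G$ hits a stationary set.*

*Proof.* The variables $\mu_n(H(G)\cap E_n)$ lie in $[0,1]$ and their expectations tend to $1$. Hence a subsequence tends to $1$ almost surely. ∎

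## 3 Sufficient conditions for $X$-rapid$^+$ filters

For a growth function $h$, consider the condition

$(E_h)$ for every $k$ there are $l,s$ with $e_{k,l}\le h^s$.

This section proves the following theorem.

**Theorem 3.1.**

*(a) If $X$ satisfies $(E_h)$, then $\mathcal F_h$ is $X$-rapid$^+$.*

*(b) If $X$ is nuclear, then every filter of matrix type is $X$-rapid$^+$.*

We shall use that a variable $u$ uniform on $[-1,1]$ satisfies
$$\mathbb P(|a+ub|\le1)\le1/|b|\qquad(a\in\mathbb R,\ b\neq0).\tag{1}$$
The first lemma is a crude form of Ball's plank theorem [1].

**Lemma 3.2.** *If $\|\varphi_j\|_k>n^2$ for $j=1,\dots,n$, then one vector of $U_k$ hits all $n$ indices.*

*Proof.* Choose $x_j\in U_k$ with $\varphi_j(x_j)>n^2$. Let $x=\frac1n\sum u_jx_j$, with independent $u_j$ uniform on $[-1,1]$. By (1), each index is missed with probability less than $1/n$. ∎

**Lemma 3.3.** *We have $\pi_{k,l+2}(n)\le n\,(1+e_{k,l}(n^2))$.*

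*Proof.* Assume $e=e_{k,l}(n^2)$ is finite, and take an $(l+2)$-large family of size $n(1+e)$. If $n$ members have $\|\varphi\|_k>n^2$, use Lemma 3.2.

Otherwise more than $ne$ members lie in $n^2U_k^\circ$. A maximal subset of these with mutual $\|\cdot\|_l$-distances at least $1$ has at most $e$ elements. So some $n$ members lie at distance less than $1$ from a single member $\varphi$. As $\|\varphi\|_l\ge4$, there is $x\in U_l\subseteq U_k$ with $\varphi(x)>3$. This $x$ hits those $n$ members. ∎

*Proof of Theorem 3.1.* (a) If $e_{k,l}\le h^s$, Lemma 3.3 gives $\pi_{k,l+2}(n)\le2\,(h^{s+1}(n))^2\le h^{s+2}(n)$. Apply Lemma 2.6.

(b) The argument uses Gaussian vectors, in the spirit of Minlos's theorem. Definition 2.1 does not depend on the choice of seminorms. By nuclearity we may therefore assume that the $p_k$ are Hilbertian, and that $\sum_jp_k(v_j)^2\le1$ for every finite $p_{k+1}$-orthonormal system $(v_j)$.

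Let $(\varphi_i)_{i\in I}$ be escaping. After discarding finitely many indices, split $I$ into finite sets $J_k$ such that each $i\in J_k$ has some $z_i\in U_{k+1}$ with $\varphi_i(z_i)\ge4^k$. For fixed $k$, choose a finite $p_{k+1}$-orthonormal system $(v_j)$ such that
$$z_i=w_i+\sum_ja_{ij}v_j,\qquad p_{k+1}(w_i)=0,\qquad\sum_ja_{ij}^2\le1\qquad(i\in J_k).$$
Put $G_k=\sum_jg_jv_j+\sum_{i\in J_k}g_i'w_i$. Here all the coefficients, for all $k$, are independent standard Gaussians.

Then $\mathbb E\,p_k(G_k)^2\le1$. By Cauchy–Schwarz,
$$\operatorname{Var}\varphi_i(G_k)\ge\varphi_i(w_i)^2+\sum_j\varphi_i(v_j)^2\ge16^k/2\qquad(i\in J_k).$$
Almost surely $\sum2^{-k}p_k(G_k)<\infty$, so $G=\sum2^{-k}G_k$ converges in $X$. For $i\in J_k$, the variable $\varphi_i(G)$ is Gaussian with variance at least $4^k/2$. Lemma 2.9 now applies. ∎

## 4 Necessary conditions for $X$-rapid$^+$ filters

### 4.1 Outside Schwartz spaces, $X$-rapid$^+$ filters are rapid$^+$

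Let $R(m)$ be the least $M$ such that, for every $s\le m$, every colouring of the $s$-subsets of an $M$-set with at most $m$ colours has a homogeneous set of size $m$. It is finite by Ramsey's theorem.

**Theorem 4.1.**

*(a) If some filter is $X$-rapid$^+$ but not rapid$^+$, then $X$ is Schwartz.*

*(b) If $h\ge R$ and $\mathcal F_h$ is $X$-rapid$^+$, then $X$ satisfies $(E_h)$.*

The Banach-space proof in [5] uses Dvoretzky's theorem, which controls a single norm. Here we bound entropy numbers by plank numbers using three seminorms at once. The use of Ramsey's theorem is in the spirit of Brunel and Sucheston [3].

**Lemma 4.2.** *Let $k\le l$, let $1/\gamma$ be a positive integer, and let $r$ be a power of $2$. Let $\psi_1,\dots,\psi_r\in U_k^\circ$ and $u\in\mathbb R$. Suppose that for each $\varepsilon\in\{\pm1\}^r$ there is $x_\varepsilon\in U_l$ with*
$$\psi_t(x_\varepsilon)\ge u+\gamma\ \text{ if }\varepsilon_t=1,\qquad\psi_t(x_\varepsilon)\le u\ \text{ if }\varepsilon_t=-1.$$
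*Then $r<(4/\gamma)\,\pi_{k,l}(16/\gamma^2)$.*

*Proof.* For uniformly random signs, put $Z=\|r^{-1}\sum\varepsilon_t\psi_t\|_l\in[0,1]$. Evaluation at $x_\varepsilon$ gives $\mathbb EZ\ge\gamma/2$. Hence $\mathbb P(Z\ge\gamma/4)\ge\gamma/4$.

Let $(b_{at})$ be an $r\times r$ Hadamard matrix, and put $\chi_a=r^{-1}\sum_tb_{at}\varepsilon_t\psi_t$. Each $\|\chi_a\|_l$ is distributed as $Z$. So, for a suitable $\varepsilon$, at least $\gamma r/4$ of the functionals $4\chi_a/\gamma$ form an $l$-large family.

For $x\in U_k$, orthogonality gives
$$\sum_a\chi_a(x)^2=\frac1r\sum_t\psi_t(x)^2\le1.$$
Thus $x$ hits fewer than $16/\gamma^2$ members of that family, and so $\gamma r/4<\pi_{k,l}(16/\gamma^2)$. ∎

**Lemma 4.3.** *If $k\le l\le l'$ and $\pi_{k,l}$, $\pi_{l,l'}$ are finite-valued, then*
$$e_{k,l'}(n)<R\Big(2\,\pi_{l,l'}\big(128n^2\,\pi_{k,l}(64n^2)\big)\Big).$$

*Proof.* Put $\gamma=1/(2n)$. Choose a power of two $r$ with
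$$8n\,\pi_{k,l}(64n^2)\le r\le16n\,\pi_{k,l}(64n^2),$$
and put $m=2\pi_{l,l'}(8nr)\ge16nr$. It suffices to exclude the existence of $\psi_1,\dots,\psi_{R(m)}\in U_k^\circ$ with mutual $\|\cdot\|_{l'}$-distances at least $1/n$. Suppose these are given.

A *type* is a pair $(u,\pm)$ with $u\in\gamma\mathbb Z\cap[-1,1)$, so there are $8n$ types. A vector $x\in U_l$ *realises* $(u,+)$ on a pair $a<b$ if $\psi_a(x)\le u$ and $\psi_b(x)\ge u+\gamma$. It realises $(u,-)$ if the same holds with $a$ and $b$ interchanged. All values $\psi_a(x)$ lie in $[-1,1]$, so $x$ realises some type whenever $|\psi_a(x)-\psi_b(x)|>2\gamma$.

Colour a set $a_1<b_1<\dots<a_r<b_r$ by a type that a single $x\in U_l$ realises on all $r$ pairs $(a_t,b_t)$. If there is no such type, use the colour $0$. There is a homogeneous set $S$ of size $m$.

Divide $S$ into $m/2$ consecutive pairs $(a,b)$. The functionals $n(\psi_a-\psi_b)$ form an $l'$-large family, so some $x\in U_l$ hits $8nr$ of them. It realises the same type on $r$ of these pairs. Hence the colour of $S$ is a type $(u,\sigma)$.

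Now select $c_1^-<c_1<c_1^+<\dots<c_r^-<c_r<c_r^+$ in $S$. Given signs $\varepsilon_t$, take as the $t$-th pair
$$(c_t^-,c_t)\ \text{ if }\varepsilon_t=\sigma,\qquad(c_t,c_t^+)\ \text{ otherwise}.$$
By homogeneity, some $x_\varepsilon\in U_l$ realises $(u,\sigma)$ on all these pairs. Therefore $\psi_{c_1},\dots,\psi_{c_r}$ satisfy the hypothesis of Lemma 4.2. This gives $r<8n\,\pi_{k,l}(64n^2)$, a contradiction. ∎

*Proof of Theorem 4.1.* (a) Suppose that $X$ is not Schwartz. By Lemma 4.3, there is $k$ such that for each $l\ge k$ we have $\pi_{k,l}(n_l)=\infty$ for some $n_l$.

Let $\mathcal F$ be a filter that is not rapid$^+$, and take $(I_n)$ from (C). Choose $l(n)\to\infty$ so slowly that $n_{l(n)}\le n$ for all large $n$. For those $n$, put on $I_n$ an $l(n)$-large family in which no $x\in U_k$ hits $n_{l(n)}$ indices. The combined family is escaping, its index set is stationary, and no $x\in U_k$ hits a stationary set. By Remark 2.2, $\mathcal F$ is not $X$-rapid$^+$.

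(b) Given $k$, Lemma 2.6 provides $l,l',s$ with $\pi_{k,l}\le h^s$ and $\pi_{l,l'}\le h^s$. Since $128n^2\le h^3(n)$, Lemma 4.3 gives $e_{k,l'}\le h^{2s+6}$. ∎

### 4.2 Summable and density filters force nuclearity

**Lemma 4.4.** *If for every $k$ there are $l$ and an integer $C$ with $\pi_{k,l}(n)\le Cn$ for all $n$, then $X$ is nuclear.*

*Proof.* In every $l$-large family of size $N\ge C$, some $x\in U_k$ hits at least $N/(2C)$ indices. Let $\varphi_1,\dots,\varphi_d\in X_k'$ be non-zero, and put $c_j=\|\varphi_j\|_l$. For large $M$, form the family in which $\varphi_j/c_j$ occurs $\lfloor Mc_j\rfloor$ times. Some $x\in U_k$ then satisfies
$$\frac1{2C}\sum_j\lfloor Mc_j\rfloor\le\sum_{j:\,|\varphi_j(x)|>c_j}Mc_j\le M\sum_j|\varphi_j(x)|.$$
Letting $M\to\infty$ gives
$$\sum_j\|\varphi_j\|_l\le2C\sup_{x\in U_k}\sum_j|\varphi_j(x)|.$$
So the inclusion $X_k'\to X_l'$ is absolutely summing.

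A product of two absolutely summing operators is nuclear [12]. Hence for every $k$ there is $l'$ such that the linking map $J:X_{l'}\to X_k$ between the local Banach spaces has a nuclear adjoint. Then $J^{**}$ is nuclear, so $J$ is absolutely summing. The existence of such linking maps characterises nuclear spaces [12]. ∎

**Theorem 4.5.** *If $\mathcal F_d$ or some summable filter $\mathcal F_f$ is $X$-rapid$^+$, then $X$ is nuclear.*

*Proof.* Suppose that $X$ is not nuclear. By Lemma 4.4 there is $k$ with the following property. For each $l\ge k$ there is an $l$-large family, of some size $N_l$, in which each $x\in U_k$ hits at most $2^{-l}N_l$ indices.

Let $D$ be a finite set with a probability measure $\mu$ whose atoms have mass at most $1/N_l$. Split $D$ into at most $N_l$ pieces of measure at most $2/N_l$, and assign the $j$-th functional to all points of the $j$-th piece. This gives an $l$-large family on $D$ with
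$$\mu(H(x))\le2^{1-l}\qquad(x\in U_k).$$

For $\mathcal F_f$, do this on successive intervals $D_l$ of $f$-weight between $1$ and $2$, taken far enough out, with $\mu$ the normalised weight. Their union is stationary, while $H(x)$ has finite weight for every $x\in U_k$.

For $\mathcal F_d$, do it on all sufficiently late intervals $[2^n,2^{n+1})$, with uniform measure and with $l=l(n)\to\infty$ so slowly that $N_{l(n)}\le2^n$. The index set is cofinite, while $H(x)$ has density zero for every $x\in U_k$.

In both cases the family is escaping, and Remark 2.2 applies. ∎

### 4.3 Mazur's filter singles out $\mathbb R^{\mathbb N}$

**Lemma 4.6.** *Let $k\le l$ and $t<N$, and let $W\subseteq X_k'$ be a subspace of finite dimension greater than $t$. Suppose that $x_1,\dots,x_N\in X$ are such that each $x\in U_k$ has an index $j$ with*
$$|\varphi(x-x_j)|\le\|\varphi\|_l\qquad(\varphi\in W).$$
*Then there is an $l$-large family on $\Omega(N,t)$ with $\tau(H(x))\le1$ for all $x\in U_k$.*

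*Proof.* For $S\in\Omega(N,t)$, choose $\varphi_S\in W$ with $\|\varphi_S\|_l=1$ and $\varphi_S(x_j)=0$ for all $j\in S$. Let $x\in U_k$ have index $j$. Then $|\varphi_S(x)|\le1$ whenever $j\in S$, so no member of $H(x)$ contains $\{j\}$. ∎

**Theorem 4.7.** *If $\mathcal M$ is $X$-rapid$^+$, then $X\cong\mathbb R^{\mathbb N}$.*

*Proof.* If every $X'_k$ is finite-dimensional, then $X$ is a projective limit of finite-dimensional spaces with surjective linking maps, so $X\cong\mathbb R^{\mathbb N}$.

Otherwise fix $k$ with $X_k'$ infinite-dimensional. For $l\ge k$, choose $W\subseteq X_k'$ of dimension $l+1$. The image of $U_k$ in the dual of $(W,\|\cdot\|_l)$ is bounded, hence totally bounded. So there are points $x_j$ as in Lemma 4.6. By repeating points, we may take $N=2n$ with $n\ge l$.

The set $\Omega(2n,l)\subseteq\Omega(2n,n)$ has submeasure $l+1$. By Lemma 4.6, condition $(*)$ fails for this $k$ and $m=1$. ∎

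## 5 Conclusions and additional remarks

The first theorem extends the characterisation in [5] to the largest possible class of Fréchet spaces.

**Theorem 5.1.** *The following are equivalent for a filter $\mathcal F$.*

1. *$UBP_{\mathcal F}(X)$ holds for some Fréchet space $X$ that is not Schwartz.*
2. *It holds for every Fréchet space.*
3. *It holds for every Fréchet–Schwartz space.*
4. *$\mathcal F$ is a rapid$^+$ P$^+$-filter.*

*The same is true for the stationary principle, with weak P$^+$ in place of P$^+$.*

*No Schwartz space can be admitted in item 1: every Fréchet–Schwartz space satisfies both principles for some $F_\sigma$ filter that is not rapid$^+$.*

*Proof.* By (A), 4 implies 2, which implies 1 and 3. Lemma 2.3 and Theorem 4.1(a) show that 1 implies 4.

Assume 3. The P-property follows from (B). If $\mathcal F$ is not rapid$^+$, take $(I_n)$ from (C), and let $X$ be the space of families $(x_i)$ for which all the norms
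$$p_k(x)=\sum_n(\log(n+8))^k\sum_{i\in I_n}|x_i|$$
are finite. Its linking maps are compact diagonal operators, so $X$ is Schwartz. The functionals $\varphi_i(x)=nx_i$, for $i\in I_n$, are escaping. Each $x\in U_0$ hits at most $n$ points of $I_n$. So $\mathcal F$ is not $X$-rapid$^+$, contrary to 3.

Finally, let $X$ be Schwartz, and choose $l(k)$ with $e_{k,l(k)}$ finite-valued. Put
$$h(n)=\max\Big(2n^2,\ \max_{k\le n}e_{k,l(k)}(n)\Big).$$
Then $e_{k,l(k)}\le h^{k+1}$, so $(E_h)$ holds. By Theorem 3.1(a) and Lemma 2.3, $\mathcal F_h$ is the required filter. ∎

**Theorem 5.2.** *The following are equivalent for an infinite-dimensional Fréchet space $X$.*

1. *$X$ is nuclear.*
2. *$UBP_{\mathcal F}(X)$ holds for every P$^+$-filter of matrix type.*
3. *$UBP^{\rm stat}_{\mathcal F}(X)$ holds for every weak P$^+$-filter of matrix type.*
4. *$UBP_{\mathcal F_f}(X)$ holds for some summable filter $\mathcal F_f$.*
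5. *$UBP^{\rm stat}_{\mathcal F_d}(X)$ holds.*
6. *Every sequence in $X'$ that converges pointwise statistically to $0$ has an equicontinuous subsequence.*

*Proof.* Items 1–5 are equivalent by Lemma 2.3 and Theorems 3.1(b) and 4.5. A sequence without an equicontinuous subsequence is escaping, so 1 implies 6 by Theorem 3.1(b) for $\mathcal F_d$. If 1 fails, take the family built for $\mathcal F_d$ in the proof of Theorem 4.5 and rescale it as in Remark 2.2. This refutes 6. ∎

For Banach spaces, the equivalence of 1 and 6 recovers the result of [4] mentioned in the introduction.

**Theorem 5.3.** *The following are equivalent for an infinite-dimensional Fréchet space $X$.*

1. *$X\cong\mathbb R^{\mathbb N}$.*
2. *$UBP_{\mathcal F}(X)$ holds for every P$^+$-filter.*
3. *$UBP^{\rm stat}_{\mathcal M}(X)$ holds.*

*Proof.* Combine (D), Lemma 2.3 and Theorem 4.7. ∎

**Example 5.4.** The space $\ell_{p+}=\bigcap_{q>p}\ell_q$, for $1\le p<\infty$, is not Schwartz, because its unit vectors are bounded and separated. It has no infinite-dimensional Banach quotient: the adjoint of a quotient map would give an infinite-dimensional subspace on which two different $\ell_r$-norms are equivalent, whereas the inclusions $\ell_r\to\ell_{r'}$ are strictly singular. This space is thus not covered by [5], and Theorem 5.1 determines its filters.

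The space $C^\infty(\Omega)$, singled out in [5], is nuclear and not isomorphic to $\mathbb R^{\mathbb N}$. Its class of filters therefore lies strictly between the rapid$^+$ P$^+$-filters and all P$^+$-filters.

### 5.1 Inside the class of Schwartz spaces

The filters $\mathcal F_h$ measure the metric entropy of an arbitrary Fréchet space.

**Theorem 5.5.** *Let $h\ge R$ be a growth function. Then $UBP_{\mathcal F_h}(X)$ holds if and only if $X$ satisfies $(E_h)$.*

*Proof.* Combine Lemma 2.3 with Theorems 3.1(a) and 4.1(b). ∎

For Köthe spaces and filters of matrix type, the answer is purely combinatorial.

**Theorem 5.6.** *Let $0<2a_k(m)\le a_{k+1}(m)$, and let $X$ be the Köthe space with norms $p_k(x)=\sum_ma_k(m)|x_m|$. A filter $\mathcal F$ of matrix type satisfies $UBP_{\mathcal F}(X)$ if and only if it is P$^+$ and has the following property.*

*(K) For every stationary $I$ and all maps $j,\kappa:I\to\mathbb N$ with $\kappa(i)\to\infty$, there is a stationary $B\subseteq I$ such that*
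$$\sum_{m\in j[B]}\ \max_{i\in B,\ j(i)=m}\ \frac{a_k(m)}{a_{\kappa(i)}(m)}<\infty\qquad\text{for all }k.$$

*The same holds for the stationary principle, with weak P$^+$ in place of P$^+$.*

*Proof.* By Lemma 2.3, we must show that (K) is equivalent to being $X$-rapid$^+$. Writing $\delta_m$ for the unit vectors, we have $\|\varphi\|_k=\sup_m|\varphi(\delta_m)|/a_k(m)$.

Given $j$ and $\kappa$, the functionals $\varphi_i(x)=a_{\kappa(i)}(j(i))\,x_{j(i)}$ are escaping. If $x$ hits a stationary set $B$, then the sum in (K) is at most $p_k(x)$.

Conversely, let $(\varphi_i)_{i\in I}$ be escaping. After discarding finitely many indices, choose $\kappa(i)\to\infty$ and $j(i)$ with $|\varphi_i(\delta_{j(i)})|\ge a_{2\kappa(i)}(j(i))$. By (K), there are a stationary $B\subseteq I$ and $y\in X$ with $y_{j(i)}\ge1/a_{\kappa(i)}(j(i))$ for $i\in B$.

Let $G=(u_my_m)_m$, with independent $u_m$ uniform on $[-1,1]$. By (1), $\mathbb P(|\varphi_i(G)|\le1)\le2^{-\kappa(i)}$ for $i\in B$. Apply Lemma 2.9. ∎

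The three characterisation theorems might suggest that only a few classes of filters occur. This is not so.

**Theorem 5.7.** *There are nuclear Fréchet spaces $X_A$ and $F_\sigma$ filters $\mathcal G_B$, indexed by the infinite sets of positive integers, such that*
$$UBP_{\mathcal G_B}(X_A)\iff UBP^{\rm stat}_{\mathcal G_B}(X_A)\iff A\cap B\text{ is finite}.$$
*In particular, there are $2^{\aleph_0}$ nuclear Fréchet spaces whose classes of filters are pairwise incomparable.*

*Proof.* For $n\ge1$, define recursively:

- $D_n=2+\sum_{m<n}d_m$ and $d_n=D_n^n$;
- $q_n\ge2^nd_n$, with $q_n>2|\Omega_m|^2$ for all $m<n$;
- $N_n\ge d_n$, such that the unit ball of $\ell_1^{d_n}$ has a $q_n^{-n}$-net of $N_n$ points;
- $\Omega_n=\Omega(N_n,d_n-1)$.

For non-empty $E\subseteq\Omega_n$, let $\nu_n(E)$ be the least $s\ge1$ with $\tau(E)\le D_n^s$. This is a submeasure with $\nu_n(\Omega_n)=n$. Let $\mathcal G_B$ be the block filter given by disjoint copies of $(\Omega_n,\nu_n)$, $n\in B$.

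Let $X_A$ consist of the sequences $(x_n)_{n\in A}$ with $x_n\in\mathbb R^{d_n}$ for which all the norms $p_k(x)=\sum_nq_n^k|x_n|_1$ are finite. It is nuclear by the Grothendieck–Pietsch criterion, since $\sum d_n/q_n<\infty$. By Lemmas 2.3 and 2.4, it remains to decide when $(*)$ holds.

For $n\in A\cap B$, apply Lemma 4.6 with $k=0$, $l=n$, the chosen net, and the space $W$ of functionals depending only on $x_n$. We obtain an $n$-large family on $\Omega_n$ with $\nu_n(H(x))\le1$ for all $x\in U_0$. Hence $(*)$ fails if $A\cap B$ is infinite.

Suppose that $A\cap B$ is finite. Given $k$ and $m$, take $l$ greater than $k$, than $m+1$, and than every element of $A\cap B$. Let $n\in B$ with $n\ge l$, and let $(\varphi_i)_{i\in E}$ be $l$-large, where $E\subseteq\Omega_n$.

For each $i$ there is a coordinate vector $\delta$, in some block $n'\in A$, with $|\varphi_i(\delta)|>q_{n'}^l/2$. The vector $x=q_{n'}^{-k}\delta$ belongs to $U_k$ and satisfies $|\varphi_i(x)|>q_{n'}/2\ge1$. Also $n'\ne n$, since $n\notin A$.

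The indices with $n'<n$ are thus hit by at most $D_n-2$ vectors of $U_k$. Those with $n'>n$ satisfy $\|\varphi_i\|_k>|\Omega_n|^2$, so a single vector of $U_k$ hits them all, by Lemma 3.2. Consequently $E$ is covered by at most $D_n$ sets $H(x)$ with $x\in U_k$.

If all these sets had $\nu_n\le m$, then $\tau(E)\le D_n^{m+1}$, and so $\nu_n(E)<l$. This proves $(*)$. For the last assertion, let $A$ range over an almost disjoint family of size $2^{\aleph_0}$. ∎

### 5.2 Ultrafilters and a remaining question

By Theorem 5.1, the ultrafilters that work for a non-Schwartz Fréchet space are exactly the rapid P-points. Consistently, this too is sharp.

**Corollary 5.8.** *Under the continuum hypothesis, every infinite-dimensional Fréchet–Schwartz space $X$ satisfies $UBP_{\mathcal U}(X)$ for some non-rapid P-point $\mathcal U$.*

*Proof.* Choose $h$ so that $\mathcal F_h$ is $X$-rapid$^+$. As $X$ is separable, we can list all escaping families $(\varphi_i)_{i\in I}$, over all infinite $I$, in order type $\omega_1$.

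Build a $\subseteq^*$-decreasing tower of $\mathcal F_h$-stationary sets, using the P$^+$-property at limit stages. When treating $(\varphi_i)_{i\in I}$, check whether the current set meets $I$ in a stationary set. If so, pass to a stationary subset of this intersection that is hit by one vector. If not, remove $I$.

Every infinite set carries an escaping family, so the tower generates an ultrafilter. It is an $X$-rapid$^+$ P-point containing $\mathcal F_h$. Apply Lemma 2.3 and Example 2.5. ∎

Theorem 5.1 answers Question 2 of [5] for all non-Schwartz spaces, and identifies exactly where rapidity is necessary. For a fixed Schwartz space, Lemmas 2.3 and 2.4 give exact criteria, but these still quantify over families of functionals. We have removed that quantifier in the cases covered by Theorems 5.2, 5.3, 5.5 and 5.6, not in general. Theorem 5.7 shows that any general description must depend finely on the space.

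**Question.** Is there a description, not referring to linear functionals, of all the filters $\mathcal F$ satisfying $UBP_{\mathcal F}(C^\infty(\Omega))$, including those not of matrix type?
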